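# A direct proof of the Gelfand-type theorems for dynamical Banach modules

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kreidler and Siewert identified dynamical Banach bundles with dynamical AM-modules in the topological setting, and with dynamical $\mathrm L^1$-normed modules in the separable measurable setting. We give short, self-contained proofs of both equivalences in full generality. No representation theorem for modules and no existence theorem for continuous sections is assumed.

## 1 Introduction

A group action on a locally compact space $\Omega$ can be recovered from its *Koopman representation* on $\mathrm C_0(\Omega)$. Kreidler and Siewert showed that dynamics on a Banach bundle can likewise be recovered from the *weighted Koopman representation* on its sections, and they determined which representations occur. Their main results are two equivalences of categories, one topological and one measurable (see Subsections 4.1 and 5.2 of [KS19]).

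Their proofs are reductions to substantial earlier theories. The topological proof passes to the one-point compactification and translates the AM-property into local convexity. It then invokes the correspondence between bundles and modules (Theorem 2.6 of [DG83]) and the existence of continuous sections (Theorem 3.2 of [Gie82]), and obtains joint continuity of the dynamics from estimates in tube neighborhoods. The measurable proof uses Gutman's representation of Banach–Kantorovich spaces [Gut93].

In this article we prove both theorems from the definitions. The topological proof is organized around the evaluation map $\operatorname{ev}(x,s)=s(x)$ and the identity
$$\Phi_g(\operatorname{ev}(x,s))=\operatorname{ev}(gx,\mathcal T(g)s). \tag{1}$$
Since evaluation is an open quotient map, (1) exhibits the dynamics on the bundle as a *factor of a product action*. It defines $\Phi_g$, shows that it is unique, and gives joint continuity. An abstract module $\Gamma$ is represented by forming the same quotient of $\Omega\times\Gamma$. Compactifications and local convexity are not needed, and one partition of unity lemma yields both the existence of sections and the surjectivity of the representation. In the measurable case a single nearest-point approximation provides the measurable structure, the separability of the section space and the passage from operators to bundle morphisms.

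Several ingredients have earlier sources. Resende and Santos described bundles without dynamics as open quotients of trivial bundles, taking the existence of sections as known (see Section 3 and Theorem 4.2 of [RS15], and Appendix B of [Res17]). That existence theorem is due to Douady and dal Soglio-Hérault, and to Hofmann for semicontinuous norms (see Appendix C of [FD88]). We keep their successive approximations and control them by one seminorm. The pointwise seminorms of a module go back to Cunningham [Cun67].

The measurable part streamlines the familiar method of working with a countable rational subspace. This method belongs to the theory of direct integrals (cf. [HLR91] and Section II.4 of [FD88]) and is applied to operators in [KS19]. Representations of modules by liftings and by martingales are given in [DLP21] and [GLP22], and [DLP21] already notes that liftings can be avoided for separable modules.

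Section 2 treats bundles and their sections, and Section 3 introduces the modules and the functors. The topological equivalence (Theorem 4.2) is proved in Section 4 and the measurable one (Theorem 5.2) in Section 5. The two proofs can be read separately.

Scalars are taken from $\mathbb K\in\{\mathbb R,\mathbb C\}$, and local compactness includes the Hausdorff property. We write $\mathrm B(s,\varepsilon)$ for open balls.

## 2 Dynamical Banach bundles

### 2.1 The topological case

Let a locally compact group $G$ act continuously on a locally compact space $\Omega$ by $\varphi_g(x)=gx$, and let $S\subset G$ be a closed submonoid. A *cutoff* is a function $f\in\mathrm C_c(\Omega)$ with $0\le f\le 1$. The set of cutoffs equal to $1$ near $x$ is denoted by $\mathcal C_x$.

We call a continuous open surjection $q$ an *open quotient map*. Products of such maps, and their restrictions to full preimages, are again open quotient maps. A map $h$ is continuous, or upper semicontinuous, as soon as $h\circ q$ is. If a net $(x_i)$ converges to $q(v)$, then after passing to a subnet there are $v_i\to v$ with $q(v_i)=x_i$.

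**Definition 2.1.** A *Banach bundle* over $\Omega$ is an open quotient map $p\colon E\to\Omega$ whose fibers $E_x$ are Banach spaces, subject to the following axioms.

- (B1) Addition $E\times_\Omega E\to E$ and scalar multiplication $\mathbb K\times E\to E$ are continuous.
- (B2) The norm is upper semicontinuous on $E$.
- (B3) Every neighborhood of $0_x$ contains a set $\{v\in p^{-1}(U)\mid\|v\|<\varepsilon\}$ with $U$ a neighborhood of $x$ and $\varepsilon>0$.

A *morphism over* a homeomorphism $\psi$ of $\Omega$ is a continuous map $\Phi\colon E\to F$ which restricts to linear maps $\Phi_x\colon E_x\to F_{\psi(x)}$ with $\|\Phi\|:=\sup_x\|\Phi_x\|<\infty$.

An *$S$-dynamical Banach bundle* $(E;\Phi)$ is a bundle with a monoid homomorphism $g\mapsto\Phi_g$ on $S$, where $\Phi_g\colon E\to E$ is a morphism over $\varphi_g$. We require that $(g,v)\mapsto\Phi_gv$ is continuous and that $\|\Phi_g\|$ is bounded on compact subsets of $S$. The *morphisms* of dynamical bundles are the morphisms over $\mathrm{id}_\Omega$ which intertwine the dynamics.

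By (B2) and (B3), $v_i\to0_x$ if and only if $p(v_i)\to x$ and $\|v_i\|\to0$.

A *section* is any map $s$ on $\Omega$ with $s(x)\in E_x$ for all $x$. The bounded sections vanishing at infinity form a Banach space $\mathcal S_0(E)$ under the supremum norm. Its continuous members form the subspace $\Gamma_0(E)$. By (B2) and Urysohn's lemma,
$$\|s(x)\|=\inf_{f\in\mathcal C_x}\|fs\|\qquad\text{for } s\in\Gamma_0(E),\ x\in\Omega. \tag{2}$$

**Proposition 2.2.** *For every Banach bundle $E$ over $\Omega$, the evaluation $\operatorname{ev}\colon\Omega\times\Gamma_0(E)\to E$ is an open quotient map.*

The main point is surjectivity, which we obtain from two lemmas.

**Lemma 2.3.** *Let $s\in\mathcal S_0(E)$ and $\varepsilon>0$. For each $x\in\Omega$ let $t_x$ be a section with $\|t_x(y)-s(y)\|\le\varepsilon$ for all $y$ in an open neighborhood $U_x$ of $x$. Then there are finitely many points $x_j$ and cutoffs $f_j$ supported in $U_{x_j}$ such that*
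$$\sum_jf_j\le1\qquad\text{and}\qquad\Big\|s-\sum_jf_jt_{x_j}\Big\|\le\varepsilon.$$
*We may arrange that $\sum_jf_j=1$ at a prescribed point.*

*Proof.* Take a compact set $K$, containing the prescribed point, with $\|s(y)\|\le\varepsilon$ for $y\notin K$. Choose a finite partition of unity subordinate to the sets $U_x$, with $\sum_jf_j=1$ on $K$ and $\sum_jf_j\le1$ everywhere. Then
$$s-\sum_jf_jt_{x_j}=\sum_jf_j(s-t_{x_j})+\Big(1-\sum_jf_j\Big)s.$$
At each point this is a convex combination of vectors of norm at most $\varepsilon$. ∎

**Lemma 2.4.** *The space $\Gamma_0(E)$ is complete. For all $z\in\Omega$ and $v_0\in E_z$ it contains a section $s$ with $s(z)=v_0$.*

*Proof.* Define the *oscillation* of a bounded section $s$ at $x$ by
$$\omega_x(s):=\inf_W\,\sup_{v\in W}\|v-s(p(v))\|,$$
where $W$ runs through the neighborhoods of $s(x)$. By (B2) we have $\omega_x(s)\le2\|s\|$.

*Step 1. For bounded sections $s,t$ and a bounded continuous function $f$,*
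$$\omega_x(fs+t)\le|f(x)|\,\omega_x(s)+\omega_x(t). \tag{3}$$
Choose $v_i\to(fs+t)(x)$ with $\|v_i-(fs+t)(x_i)\|\to\omega_x(fs+t)$, where $x_i:=p(v_i)$. After passing to a subnet there are $u_i\in E_{x_i}$ with $u_i\to s(x)$. Then $w_i:=v_i-f(x_i)u_i\to t(x)$, and (3) follows from
$$v_i-(fs+t)(x_i)=f(x_i)\big(u_i-s(x_i)\big)+\big(w_i-t(x_i)\big).$$

*Step 2. The function $\omega:=\sup_x\omega_x$ is a continuous seminorm on $\mathcal S_0(E)$ with kernel $\Gamma_0(E)$.*

Only the kernel remains to be identified. If $s$ is continuous and $v_i\to s(x)$, then $v_i-s(p(v_i))\to0_x$, so $\omega_x(s)=0$. Conversely, let $\omega_x(s)=0$. Every net converging to $x$ has a subnet $(x_i)$ with lifts $u_i\to s(x)$. Then $\|u_i-s(x_i)\|\to0$, and hence $s(x_i)=u_i+(s(x_i)-u_i)\to s(x)$. Thus $s$ is continuous at $x$. In particular, $\Gamma_0(E)$ is closed in $\mathcal S_0(E)$.

*Step 3. Given $s\in\mathcal S_0(E)$, $\varepsilon>\omega(s)$ and $\delta>0$, there is $t\in\mathcal S_0(E)$ with $t(z)=s(z)$, $\|t-s\|\le\varepsilon$ and $\omega(t)\le\delta$.*

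By the definition of $\omega_x$, and by (B1) and (B2), each $s(x)$ has an open neighborhood $W_x$ such that
$$\|v-s(y)\|\le\varepsilon\quad\text{and}\quad\|v-w\|\le\delta\qquad\text{for all } y\in\Omega \text{ and } v,w\in W_x\cap E_y.$$
For $x\ne z$ we remove the closed set $E_z$ from $W_x$. Put $U_x:=p(W_x)$. Choose any section $t_x$ which maps $U_x$ into $W_x$, vanishes elsewhere, and satisfies $t_x(x)=s(x)$. This section is bounded. For $y\in U_x$ the set $W_x$ is a neighborhood of $t_x(y)$, so $\omega_y(t_x)\le\delta$.

Lemma 2.3 gives $t=\sum_jf_jt_{x_j}$ with $\|t-s\|\le\varepsilon$ and $\sum_jf_j(z)=1$. By (3) we have $\omega(t)\le\delta$. Only terms with $x_j=z$ contribute at $z$, so $t(z)=s(z)$.

Now start with the section equal to $v_0$ at $z$ and zero elsewhere. Repeating Step 3 gives $s_1,s_2,\ldots\in\mathcal S_0(E)$ with $s_n(z)=v_0$, $\omega(s_n)<2^{-n}$ and $\|s_{n+1}-s_n\|\le2^{-n}$. Their limit lies in $\ker\omega=\Gamma_0(E)$. ∎

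*Proof of Proposition 2.2.* Lemma 2.4 gives surjectivity. If $(x_i,s_i)\to(x,s)$, then $s_i(x_i)=s(x_i)+(s_i-s)(x_i)\to s(x)$, so $\operatorname{ev}$ is continuous. By Lemma 2.4 and (2), every vector of norm less than $\varepsilon$ is a value of a section in $\Gamma_0(E)$ of norm less than $\varepsilon$. Hence
$$\operatorname{ev}(U\times\mathrm B(s,\varepsilon))=\{v\in p^{-1}(U)\mid\|v-s(p(v))\|<\varepsilon\}.$$
For open $U$ this set is open by (B1) and (B2). ∎

### 2.2 The measurable case

Let $X$ be a complete $\sigma$-finite measure space with measure $\mu$. An *automorphism* of $X$ is a measure-preserving map with a measure-preserving inverse, all modulo null sets. In this setting $G$ is a discrete group acting by automorphisms $\varphi_g$, and $S\subset G$ is a submonoid.

**Definition 2.5.** A *measurable Banach bundle* $E$ is a family of Banach spaces $(E_x)_{x\in X}$ with a vector space $\mathcal M_E$ of sections, called *measurable*, subject to the following axioms.

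- (M1) $\mathcal M_E$ is stable under multiplication by measurable functions.
- (M2) $|s|:=\|s(\cdot)\|$ is measurable for each $s\in\mathcal M_E$.
- (M3) $\mathcal M_E$ is stable under almost everywhere limits of sequences.

The bundle is *separable* if the values of countably many measurable sections span a dense subspace of almost every fiber.

A *morphism* $\Phi\colon E\to F$ *over* an automorphism $\psi$ is a family of linear maps $\Phi_x\colon E_x\to F_{\psi(x)}$ such that $\|\Phi\|:=\operatorname{ess\,sup}_x\|\Phi_x\|<\infty$ and $\Phi\circ s\circ\psi^{-1}\in\mathcal M_F$ for all $s\in\mathcal M_E$. Morphisms and these conditions are understood modulo null sets. Dynamical bundles and their morphisms are defined as in Definition 2.1, without the continuity requirement.

Let $\Gamma^1(E)$ be the space of measurable sections with $\|s\|:=\int|s|\,\mathrm d\mu<\infty$, modulo equality almost everywhere. It is complete. Indeed, an absolutely convergent series converges almost everywhere, its sum is measurable by (M3), and dominated convergence applies.

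Put $Q:=\mathbb Q$ if $\mathbb K=\mathbb R$, and $Q:=\mathbb Q+i\mathbb Q$ otherwise. A *core* for a family $(E_x)_{x\in X}$ of Banach spaces is a countable $Q$-vector space $D$ of sections such that $|s|$ is integrable for every $s\in D$ and $\{s(x)\mid s\in D\}$ is dense in almost every $E_x$. A *step section* is a sum $\sum_j\mathbb 1_{A_j}s_j$ over a finite measurable partition $(A_j)$ of $X$, with $s_j\in D$.

Every separable bundle has a core in $\mathcal M_E$. Take sections $s_n$ as in the definition of separability and an integrable function $w>0$, and form the $Q$-span of the sections $w(1+|s_n|)^{-1}s_n$.

**Lemma 2.6.** *Let $D$ be a core for $(E_x)_{x\in X}$. Exactly one vector space $\mathcal M_E\supset D$ satisfies (M1)–(M3). It consists of the almost everywhere limits of sequences of step sections, and the step sections are dense in $\Gamma^1(E)$.*

*Proof.* Let $\mathcal M$ be the set of sections $t$ for which $|t-s|$ is measurable for all $s\in D$. It contains the step sections and satisfies (M2) and (M3).

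Enumerate $D$ as $s_0=0,s_1,s_2,\ldots$. For $t\in\mathcal M$ let $t_n(x)$ be the first of $s_0(x),\dots,s_n(x)$ at minimal distance from $t(x)$. Then $t_n$ is a step section, and
$$|t|\ge|t-t_n|=\min_{j\le n}|t-s_j|\longrightarrow0\quad\text{almost everywhere}. \tag{4}$$
Thus $\mathcal M$ is the set of almost everywhere limits of step sections. Step sections are stable under sums and under multiplication by $Q$-valued simple functions. Passing to limits, we see that $\mathcal M$ is a vector space satisfying (M1).

Any admissible $\mathcal M_E\supset D$ lies in $\mathcal M$ by (M2) and contains $\mathcal M$ by (M1) and (M3). Density follows from (4) and dominated convergence. ∎

## 3 Dynamical Banach modules

Let $A$ be $\mathrm C_0(\Omega)$ or $\mathrm L^\infty(X)$. For a homeomorphism of $\Omega$ or an automorphism of $X$, denoted by $\psi$, put $T_\psi f:=f\circ\psi^{-1}$.

**Definition 3.1.** A *Banach module* over $A$ is a Banach space and $A$-module $\Gamma$ such that $\|fs\|\le\|f\|\|s\|$ and the products $fs$ span a dense subspace. A bounded operator $\mathcal T$ between Banach modules is a *$T_\psi$-homomorphism* if $\mathcal T(fs)=T_\psi f\cdot\mathcal Ts$ for all $f$ and $s$.

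An *$S$-dynamical Banach module* $(\Gamma;\mathcal T)$ is a Banach module with a strongly continuous representation $\mathcal T$ of the monoid $S$ in which each $\mathcal T(g)$ is a $T_{\varphi_g}$-homomorphism. The *morphisms* are the bounded $A$-linear operators which intertwine the representations.

For $A=\mathrm L^\infty(X)$ the density condition says that $\mathbb 1s=s$. For $A=\mathrm C_0(\Omega)$ it says that each $s$ can be approximated by elements $es$ with $e$ a cutoff.

Both $\Gamma_0(E)$ and $\Gamma^1(E)$ are Banach modules. A bundle morphism $\Phi$ over $\psi$ induces the $T_\psi$-homomorphism $\mathcal T_\Phi s:=\Phi\circ s\circ\psi^{-1}$, and
$$\|\mathcal T_\Phi\|\le\|\Phi\|,\qquad\mathcal T_{\Phi\circ\Psi}=\mathcal T_\Phi\mathcal T_\Psi,\qquad\mathcal T_{\mathrm{id}}=\mathrm{Id}. \tag{5}$$
For a dynamical bundle $(E;\Phi)$ put $\mathcal T_\Phi(g):=\mathcal T_{\Phi_g}$, and for a morphism $\Theta$ of dynamical bundles put $V_\Theta:=\mathcal T_\Theta$.

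**Proposition 3.2.** *In both settings these assignments give a functor from $S$-dynamical Banach bundles to $S$-dynamical Banach modules.*

*Proof.* By (5), only strong continuity in the topological setting needs an argument. Let $N$ be a compact neighborhood of $g$ in $S$. Since $\mathcal T_\Phi$ is bounded on $N$, it suffices to treat a section $s\in\Gamma_0(E)$ which vanishes off a compact set $K$. The function
$$d(h,x):=\|\Phi_hs(h^{-1}x)-\Phi_gs(g^{-1}x)\|$$
is upper semicontinuous on $N\times\Omega$. It vanishes on $\{g\}\times\Omega$ and outside the compact set $N\times NK$. For $\varepsilon>0$ the set $\{d\ge\varepsilon\}$ is therefore compact, and its projection to $N$ is a closed set not containing $g$. For $h\in N$ outside this projection we have $\|\mathcal T_\Phi(h)s-\mathcal T_\Phi(g)s\|\le\varepsilon$. ∎

## 4 AM-modules

**Definition 4.1.** A Banach module $\Gamma$ over $\mathrm C_0(\Omega)$ is an *AM-module* if
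$$\|(f_1\vee f_2)s\|=\max(\|f_1s\|,\|f_2s\|)\qquad\text{for } f_1,f_2\in\mathrm C_0(\Omega)_+,\ s\in\Gamma. \tag{6}$$

This spells out the requirement of [KS19] that each lattice $\overline{\mathrm C_0(\Omega)s}$ be an AM-space. The supremum norm of $\Gamma_0(E)$ clearly satisfies (6). The first theorem of Kreidler and Siewert reads as follows.

**Theorem 4.2.** *Suppose that a locally compact group $G$ acts continuously on a locally compact space $\Omega$, and that $S$ is a closed submonoid of $G$. The functor*
$$(E;\Phi)\mapsto(\Gamma_0(E);\mathcal T_\Phi),\qquad\Theta\mapsto V_\Theta$$
*from $S$-dynamical Banach bundles over $\Omega$ to $S$-dynamical AM-modules over $\mathrm C_0(\Omega)$ is fully faithful and essentially surjective.*

We first let operators descend along the evaluation map.

**Lemma 4.3.** *Let $E$ and $F$ be Banach bundles over $\Omega$.*

*(i) For a homeomorphism $\psi$ of $\Omega$, every $T_\psi$-homomorphism $\mathcal T\colon\Gamma_0(E)\to\Gamma_0(F)$ equals $\mathcal T_\Phi$ for exactly one morphism $\Phi$ over $\psi$, and $\|\Phi\|=\|\mathcal T\|$.*

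*(ii) Every $S$-dynamical module $(\Gamma_0(E);\mathcal T)$ is induced by an $S$-dynamical bundle $(E;\Phi)$.*

*Proof.* (i) For $f\in\mathcal C_x$ we have $(\mathcal Ts)(\psi(x))=(\mathcal T(fs))(\psi(x))$. Hence (2) gives $\|(\mathcal Ts)(\psi(x))\|\le\|\mathcal T\|\|s(x)\|$. So there is exactly one map $\Phi\colon E\to F$ with
$$\Phi(\operatorname{ev}(x,s))=\operatorname{ev}(\psi(x),\mathcal Ts),$$
and it is fiberwise linear with $\|\Phi\|\le\|\mathcal T\|$. It is continuous by Proposition 2.2. The displayed identity says that $\mathcal T=\mathcal T_\Phi$, and (5) gives equality of the norms.

(ii) Write $\mathcal T(g)=\mathcal T_{\Phi_g}$ using (i). By uniqueness and (5), $g\mapsto\Phi_g$ is a monoid homomorphism. By the uniform boundedness principle, $\|\Phi_g\|=\|\mathcal T(g)\|$ is bounded on compact sets. As $S$ is locally compact, $(g,s)\mapsto\mathcal T(g)s$ is then continuous, and so the right-hand side of (1) is continuous in $(g,x,s)$. Since $\mathrm{id}_S\times\operatorname{ev}$ is an open quotient map, $(g,v)\mapsto\Phi_gv$ is continuous. ∎

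Next we form the corresponding quotient for an abstract module.

**Proposition 4.4.** *Every AM-module $\Gamma$ over $\mathrm C_0(\Omega)$ is isometrically isomorphic to $\Gamma_0(E)$ for some Banach bundle $E$.*

*Proof. The fibers.* Guided by (2), we set
$$|s|(x):=\inf_{f\in\mathcal C_x}\|fs\|\le\|s\|.$$
This is a seminorm in $s$, because $\mathcal C_x$ is closed under products. It is upper semicontinuous in $(x,s)$, because each $f\in\mathcal C_x$ belongs to $\mathcal C_y$ for all $y$ near $x$. Let $J_x$ be its kernel, which is closed, and let $E_x$ be the Banach space $\Gamma/J_x$. For $h\in\mathrm C_0(\Omega)$ we have $\inf_{f\in\mathcal C_x}\|fh-h(x)f\|=0$, and thus
$$hs-h(x)s\in J_x. \tag{7}$$
The coset $s+J_x$ therefore contains $fs$ for all $f\in\mathcal C_x$, while each of its members $t$ satisfies $\|t\|\ge|t|(x)=|s|(x)$. Hence $\|s+J_x\|=|s|(x)$.

*The topology.* Give the disjoint union $E$ of the spaces $E_x$ the quotient topology of
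$$q\colon\Omega\times\Gamma\to E,\qquad q(x,s):=s+J_x\in E_x.$$
By the definition of the quotient norm,
$$q(U\times\mathrm B(s,\varepsilon))=\{q(x,t)\mid x\in U,\ t\in\Gamma,\ |t-s|(x)<\varepsilon\}. \tag{8}$$
For open $U$ this set has the open preimage $\{(x,t)\in U\times\Gamma\mid|t-s|(x)<\varepsilon\}$. So $q$ is an open quotient map.

The bundle axioms now descend from $\Omega\times\Gamma$. The projection $p\colon E\to\Omega$ is continuous and open because $p\circ q$ is. The operations lift to the continuous operations of $\Omega\times\Gamma$ along $\mathrm{id}_{\mathbb K}\times q$ and along the restriction of $q\times q$ to the preimage of $E\times_\Omega E$. Both are open quotient maps, which gives (B1). Axiom (B2) follows from $\|q(x,s)\|=|s|(x)$, and (B3) follows from (8) with $s=0$.

*The isomorphism.* Each $\hat s:=q(\cdot,s)$ is a continuous section. The map $s\mapsto\hat s$ is linear and contractive, and it is $\mathrm C_0(\Omega)$-linear by (7). Approximating $s$ by elements $es$ with $e$ a cutoff shows that $\hat s\in\Gamma_0(E)$.

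Let $c>\|\hat s\|$ and let $e$ be a cutoff. For each $x$ there is $f_x\in\mathcal C_x$ with $\|f_xs\|<c$. By compactness, the maximum $f$ of finitely many $f_x$ equals $1$ on the support of $e$. Now (6) gives
$$\|es\|=\|efs\|\le\|fs\|<c.$$
Hence $\|s\|\le c$, and $s\mapsto\hat s$ is isometric.

Finally, let $\sigma\in\Gamma_0(E)$ and $\varepsilon>0$. For each $x$ choose $s_x\in\Gamma$ with $\hat s_x(x)=\sigma(x)$. By (B1) and (B2), $\|\hat s_x(y)-\sigma(y)\|<\varepsilon$ for $y$ near $x$. Lemma 2.3 shows that $\sigma$ lies within $\varepsilon$ of the image of some $\sum_jf_js_{x_j}\in\Gamma$. The isometry thus has dense range and is onto. ∎

*Proof of Theorem 4.2.* Let $(E;\Phi)$ and $(F;\Psi)$ be dynamical bundles. By Lemma 4.3 (i), $\Theta\mapsto\mathcal T_\Theta$ is a bijection from the morphisms $E\to F$ over the identity to the bounded module homomorphisms. The morphisms $\Theta\circ\Phi_g$ and $\Psi_g\circ\Theta$ over $\varphi_g$ induce the operators $\mathcal T_\Theta\mathcal T_\Phi(g)$ and $\mathcal T_\Psi(g)\mathcal T_\Theta$. By uniqueness, $\Theta$ intertwines the dynamics if and only if $\mathcal T_\Theta$ does. So the functor is fully faithful.

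Given a dynamical AM-module, transport its representation to $\Gamma_0(E)$ by Proposition 4.4 and apply Lemma 4.3 (ii). This proves essential surjectivity, with an isometric isomorphism. ∎

## 5 Lattice normed modules

**Definition 5.1.** An *$\mathrm L^1(X)$-normed module* is a Banach module $\Gamma$ over $\mathrm L^\infty(X)$ with a map $|\cdot|\colon\Gamma\to\mathrm L^1(X)_+$ such that
$$\|s\|=\int|s|\,\mathrm d\mu,\qquad|fs|=|f||s|,\qquad|s+t|\le|s|+|t|$$
for all $s,t\in\Gamma$ and $f\in\mathrm L^\infty(X)$.

The spaces $\Gamma^1(E)$ are of this kind. We call $X$ *separable* if $\mathrm L^1(X)$ is separable. This covers the hypothesis of [KS19] that a countable family of measurable sets approximates every measurable set in the distance $\mu(A\mathbin\triangle B)$. We come to the second theorem of Kreidler and Siewert.

**Theorem 5.2.** *Suppose that a discrete group $G$ acts by automorphisms on a separable measure space $X$, and that $S$ is a submonoid of $G$. The functor*
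$$(E;\Phi)\mapsto(\Gamma^1(E);\mathcal T_\Phi),\qquad\Theta\mapsto V_\Theta$$
*takes separable $S$-dynamical measurable Banach bundles to separable $S$-dynamical $\mathrm L^1(X)$-normed modules. Between these categories it is fully faithful and essentially surjective.*

As before, we treat operators first and modules second.

**Lemma 5.3.** *Let $E$ and $F$ be measurable Banach bundles with $E$ separable, and let $\psi$ be an automorphism of $X$. Every $T_\psi$-homomorphism $\mathcal T\colon\Gamma^1(E)\to\Gamma^1(F)$ equals $\mathcal T_\Phi$ for exactly one morphism $\Phi$ over $\psi$, and $\|\Phi\|=\|\mathcal T\|$.*

*Proof.* For $s\in\Gamma^1(E)$ and every measurable set $B$,
$$\int_B|\mathcal Ts|\circ\psi\,\mathrm d\mu=\|T_\psi\mathbb 1_B\cdot\mathcal Ts\|=\|\mathcal T(\mathbb 1_Bs)\|\le\|\mathcal T\|\int_B|s|\,\mathrm d\mu.$$
Hence $|\mathcal Ts|\circ\psi\le\|\mathcal T\||s|$ almost everywhere.

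Fix a core $D\subset\mathcal M_E$ and a representative of $\mathcal Ts$ for each $s\in D$. Since $D$ is countable, there is one null set outside which $s\mapsto(\mathcal Ts)(\psi(x))$ is $Q$-linear on $D$ and bounded in norm by $\|\mathcal T\|\|s(x)\|$, and the values $s(x)$ are dense in $E_x$. For such $x$ there is exactly one bounded linear map $\Phi_x\colon E_x\to F_{\psi(x)}$ with
$$\Phi_xs(x)=(\mathcal Ts)(\psi(x)) \tag{9}$$
for all $s\in D$, and $\|\Phi_x\|\le\|\mathcal T\|$. On the null set put $\Phi_x:=0$.

As $\mathcal T$ is a $T_\psi$-homomorphism, (9) holds almost everywhere for each step section. By Lemma 2.6, any $s\in\mathcal M_E$ is an almost everywhere limit of step sections $t_n$. Then $\mathcal Tt_n\to\Phi\circ s\circ\psi^{-1}$ almost everywhere, so $\Phi$ is a morphism by (M3). The bounded operators $\mathcal T_\Phi$ and $\mathcal T$ agree on the dense set of step sections and are therefore equal. Equality of the norms follows from (5). Any morphism inducing $\mathcal T$ satisfies (9) for all $s\in D$ outside one null set, which proves uniqueness. ∎

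**Proposition 5.4.** *Every separable $\mathrm L^1(X)$-normed module $\Gamma$ is isometrically isomorphic to $\Gamma^1(E)$ for some separable measurable Banach bundle $E$.*

*Proof.* Choose a countable dense $Q$-subspace $D\subset\Gamma$ and a representative of $|s|$ for each $s\in D$. For $x$ outside one null set, $s\mapsto|s|(x)$ is a seminorm on the $Q$-vector space $D$. Let $E_x$ be the completion of $D$ modulo the kernel of this seminorm. Scalar multiplication extends from $Q$ to $\mathbb K$ by continuity, so $E_x$ is a Banach space. On the null set put $E_x:=\{0\}$.

Write $\hat s(x)$ for the image of $s\in D$ in $E_x$. The sections $\hat s$ form a core, so Lemma 2.6 turns $E$ into a separable measurable bundle. For finite measurable partitions $(A_j)$ and $s_j\in D$, consider the assignment
$$\sum_j\mathbb 1_{A_j}s_j\longmapsto\sum_j\mathbb 1_{A_j}\hat s_j.$$
Both sides have pointwise norm $\sum_j\mathbb 1_{A_j}|s_j|$, as multiplication by each $\mathbb 1_{A_k}$ shows. Passing to common refinements, we see that the assignment is well defined, additive and isometric, and that it commutes with $Q$-valued simple functions.

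Its domain contains $D$, and its range is dense in $\Gamma^1(E)$ by Lemma 2.6. It therefore extends to a surjective isometry $\Gamma\to\Gamma^1(E)$. The extension is $\mathrm L^\infty(X)$-linear because the $Q$-valued simple functions are dense in $\mathrm L^\infty(X)$. ∎

*Proof of Theorem 5.2.* Let $E$ be a separable bundle with core $D\subset\mathcal M_E$. For $s\in D$ the map $fs\mapsto f|s|$ embeds $\mathrm L^\infty(X)s$ isometrically into the separable space $\mathrm L^1(X)$. By Lemma 2.6 these countably many subspaces span a dense subspace of $\Gamma^1(E)$. Hence $\Gamma^1(E)$ is separable.

Full faithfulness follows from Lemma 5.3 and (5), exactly as in the proof of Theorem 4.2. Given a separable dynamical $\mathrm L^1(X)$-normed module $(\Gamma;\mathcal T)$, identify $\Gamma$ with some $\Gamma^1(E)$ by Proposition 5.4, and write $\mathcal T(g)=\mathcal T_{\Phi_g}$ by Lemma 5.3. Uniqueness and (5) show that $g\mapsto\Phi_g$ is a monoid homomorphism. Thus $(E;\Phi)$ is a separable dynamical bundle which induces $(\Gamma;\mathcal T)$. ∎
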